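\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\wD}{\widetilde\Delta}

\begin{document}

\title{A wavelet estimator that is minimax over every symmetric class under $L^p$-loss for all $1\leq p\leq \infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study function estimation in Gaussian white noise under $L^p$-loss. Call a parameter space symmetric if it is stable under shrinking wavelet coefficients, changing their signs and permuting them within resolution levels. We construct one estimator whose maximal risk is at most a constant times the minimax risk plus $n^{-1/2},$ for every symmetric parameter space, every $1\leq p\leq\infty$ and every $n.$ The constant depends on the wavelet basis only. In particular, adaptation to all $L^p$-losses at once, so far known for H\"older balls, is possible on the whole Besov scale, including the boundary between the dense and the sparse zone. On a H\"older ball with smoothness $\beta,$ the estimator attains $((p\wedge\log n)/n)^{\beta/(2\beta+1)},$ and this is the minimax rate uniformly in $p.$ The estimator compares each empirical wavelet coefficient with a threshold determined by its rank. The main step is a lower bound that identifies the minimax risk over any symmetric class with a deterministic modulus, without logarithmic loss.
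\end{abstract}

\section{Introduction}

In the Gaussian white noise model, the data are a path of the process
\begin{align}
  dY_t= f(t)\, dt + n^{-1/2}\, dW_t, \quad t\in [0,1],
  \label{eq.model}
\end{align}
where $W$ is a Brownian motion and $f\in L^2[0,1]$ is unknown. For a parameter space $\Theta\subset L^2[0,1]$ and $p\in[1,\infty],$ the minimax risk is
\begin{align*}
  R_{n,p}(\Theta):=\inf_{T}\ \sup_{f\in\Theta}\ \E_f\big[\|T-f\|_p\big],
\end{align*}
the infimum being over all estimators. A procedure attaining this risk is usually tuned to both $\Theta$ and $p.$ In this article, we show that for a large collection of parameter spaces one can dispense with both kinds of tuning and lose only a constant factor.

For a fixed loss, adaptation to the parameter space is well understood. Lepski \cite{lep91} treats H\"older balls, Juditsky \cite{jud} Besov balls, and Lepski \cite{lep15} anisotropic Nikolskii classes. In these works the selection rule is designed for a given $p.$ The empirical Bayes thresholds of Johnstone and Silverman \cite{js} are rate optimal on Besov balls for losses with index at most two. More recently, DeVore et al.\ \cite{dev} determined how the minimax risk on Besov balls depends on the noise level, using estimators that know the class and the loss, and Liautaud et al.\ \cite{lia} obtained adaptive bounds that hold with high probability.

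If logarithmic factors are ignored, one estimator suffices for all losses. Donoho et al.\ \cite{djkp95, djkp97} proved that wavelet shrinkage with a threshold of order $\sqrt{\log n/n}$ is nearly minimax for a wide range of function classes and norms. They compare the statistical problem with a deterministic recovery problem in which the noise lies in a cube (see also Donoho \cite{don}). Removing the logarithm is not a formality. For instance, Cai et al.\ \cite{clz} showed that global and pointwise minimax rates cannot in general be attained by the same estimator.

The closest earlier work is Schmidt-Hieber \cite{sh}. By truncating the largest empirical wavelet coefficients, he constructs an estimator whose $L^p$-risk on every H\"older ball with smoothness $\beta$ is bounded by a multiple of
\begin{align}
  \min\Big\{\sqrt p\; n^{-\beta/(2\beta+1)},\ \Big(\frac{\log n}{n}\Big)^{\beta/(2\beta+1)}\Big\},
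  \quad\text{uniformly in } 1\leq p\leq\infty.
  \label{eq.sh}
\end{align}
This is the minimax rate for each fixed $p.$ He explains why his construction does not extend even to $L^2$-Sobolev balls, and leaves open whether adaptation to all $L^p$-losses is possible on more general parameter spaces. We are not aware of a later answer.

We answer this question for all symmetric classes, that is, for all parameter spaces that constrain only the ordered sizes of the wavelet coefficients on each level and are stable under shrinkage. Our estimator $\widehat f$ satisfies
\begin{align*}
  \sup_{f\in\Theta}\E_f\big[\|\widehat f-f\|_p\big]\leq C\big(R_{n,p}(\Theta)+n^{-1/2}\big),
\end{align*}
with one constant $C$ for all symmetric $\Theta,$ all $p\in[1,\infty]$ and all $n.$ No smoothness, convexity or compactness is assumed. Every Besov ball is symmetric. The result is new for H\"older balls as well, where it improves \eqref{eq.sh} whenever $p\to\infty$ and $p=o(\log n).$

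The estimator uses thresholds of order $\sqrt{\log(eN/l)/n}$ for the $l$-th largest of $N$ coefficients. Such thresholds are familiar from false discovery rate estimation (Abramovich et al.\ \cite{abdj}) and from SLOPE (Bogdan et al.\ \cite{bog}, Su and Cand\`es \cite{su}). We apply them to each order statistic separately, so a large coefficient may be deleted while smaller ones are kept. This builds on the insight of \cite{sh} that the largest coefficients on a level need special treatment.

The upper bound is short. It follows the comparison with a recovery problem in \cite{djkp95, don}, with the cube replaced by a smaller set. Most of the work goes into the lower bound. The $L^p$-norm is not a sum over resolution levels, and coefficients on different levels reinforce each other if their positions and signs are aligned. Such an alignment also makes them easier to detect. We show that any configuration can be cut into pieces which retain a fixed share of its $L^p$-norm and which can be hidden at independent random positions.

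Section \ref{sec.known} describes the minimax risk over a given symmetric class. Section \ref{sec.adapt} contains the estimator, the main theorem and the resulting rates. All proofs are in Section \ref{sec.proofs}.

{\it Notation:} We write $\|\cdot\|_p$ for the norm of $L^p[0,1],$ $\one$ for indicators and $|\Delta|$ for the Lebesgue measure of a set $\Delta.$ For $h\in\mathbb{R}^N,$ the absolute values of the entries in decreasing order are $h_1^*\geq\dots\geq h_N^*,$ and $|h|_p:=(N^{-1}\sum_k|h_k|^p)^{1/p},$ $|h|_\infty:=h_1^*.$ Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend on the wavelet basis only.

\section{The minimax risk for a known parameter space}
\label{sec.known}

We use an orthonormal wavelet basis of $L^2[0,1]$ as constructed by Cohen et al.\ \cite{coh}, generated by a compactly supported and continuously differentiable wavelet $\psi.$ It consists of finitely many bounded scaling functions $\phi_k$ and of wavelets $\psi_{j,k}$ with $j\geq j_*\geq1$ and $k\in I_j:=\{0,\dots,2^j-1\}.$ Put $\Delta_{j,k}:=[k2^{-j},(k+1)2^{-j})$ and call $j$ the level of this interval. For a fixed odd integer $\Lambda,$ let $\wD$ be the closed interval with the same center as $\Delta$ and length $\Lambda|\Delta|.$ We choose $\Lambda$ so large that the following holds. The wavelet $\psi_{j,k}$ vanishes outside $\wD_{j,k},$ it satisfies $\|\psi_{j,k}\|_\infty\lesssim2^{j/2},$ and
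\begin{align*}
  \psi_{j,k}=2^{j/2}\psi(2^j\cdot-k)\quad\text{whenever } \wD_{j,k}\subset[0,1].
\end{align*}
In the last case we call $\psi_{j,k}$ an interior wavelet. Uniformly in $1\leq p\leq\infty,$
\begin{align}
  \Big\|\sum_{k\in I_j}h_k\psi_{j,k}\Big\|_p\asymp2^{j/2}|h|_p.
  \label{eq.level}
\end{align}
The upper bound follows from the bounded overlap of the supports, and the lower bound from the upper bound by duality.

Write $f=\sum_kc_k\phi_k+\sum_{j,k}d_{j,k}\psi_{j,k}$ and $d_j:=(d_{j,k})_{k\in I_j}.$ The empirical coefficients are $\widehat c_k:=\int\phi_k\,dY$ and
\begin{align*}
  Y_{j,k}:=\int\psi_{j,k}\,dY=d_{j,k}+n^{-1/2}\epsilon_{j,k},
\end{align*}
with independent standard normal $\epsilon_{j,k}.$ The vectors $Y_j,\epsilon_j$ are defined like $d_j,$ and $d^*_{j,l}$ is the $l$-th largest absolute entry of $d_j.$ By a {\it wavelet sum} we mean a finite linear combination $g=\sum_{j,k}g_{j,k}\psi_{j,k}.$

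We call a nonempty set $\Theta\subset L^2[0,1]$ {\it symmetric} if, together with any $f,$ it contains all wavelet sums $g$ such that $g^*_{j,l}\leq d^*_{j,l}$ for all $j,l.$ The standard examples are the Besov balls
\begin{align*}
  B^\beta_{r,q}(Q):=\Big\{f\in L^2[0,1]:\ \big\|\big(2^{j(\beta+1/2)}|d_j|_r\big)_j\big\|_{\ell^q}\leq Q\Big\},\quad 0<r,q\leq\infty.
\end{align*}
It makes no difference below whether the scaling coefficients are also required to be bounded. The H\"older ball of \cite{sh} corresponds to $r=q=\infty.$ Weak Besov balls, classes with arbitrary weights in place of $2^{j\beta}$ and classes with a bounded number of nonzero coefficients per level are symmetric as well. So are all unions and intersections of symmetric classes.

The $l$-th largest of $2^j$ independent standard normal variables is typically at most of order
\begin{align*}
  \lambda_{j,l}:=\sqrt{\log(e2^j/l)},\quad l=1,\dots,2^j.
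\end{align*}
The following modulus measures how large a function can be if its ordered coefficients stay below both those of $f$ and those of the noise:
\begin{align}
  \omega_{n,p}(f):=\sup\Big\{\|g\|_p:\ g \text{ a wavelet sum with } g^*_{j,l}\leq d^*_{j,l}\wedge\frac{\lambda_{j,l}}{\sqrt n}\ \text{ for all } j,l\Big\}.
  \label{eq.omega}
\end{align}

\begin{thm}
\label{thm.known}
In model \eqref{eq.model}, uniformly over all symmetric classes $\Theta,$ all $p\in[1,\infty]$ and all $n\geq1,$
\begin{align*}
  R_{n,p}(\Theta)+n^{-1/2}\ \asymp\ \sup_{f\in\Theta}\omega_{n,p}(f)+n^{-1/2}.
\end{align*}
\end{thm}

Both sides may be infinite. The moduli in \cite{djkp95, djkp97} correspond to replacing $\lambda_{j,l}$ by $1$ in the lower bound and by $\sqrt{\log n}$ in the upper bound, or by $\sqrt{\log n}$ in both in sparse cases. Theorem \ref{thm.known} shows that one modulus gives the exact order in every case. The constraint in \eqref{eq.omega} does not involve $p,$ which suggests that one estimator can serve all losses.

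\section{Simultaneous adaptation}
\label{sec.adapt}

By Theorem \ref{thm.known}, it is enough to find an estimator whose error on each level is a sum of a bounded number of vectors satisfying the constraint in \eqref{eq.omega}. For this, the discarded part of the data should be no larger than the noise, and the retained part should be no larger than the signal. Both comparisons are between ordered coefficients.

\subsection{Construction of the estimator}

On each level $j,$ order the empirical coefficients by decreasing absolute value, breaking ties in any fixed way. Let $l(j,k)\in\{1,\dots,2^j\}$ be the rank of $Y_{j,k}$ and set
\begin{align}
  \widehat d_{j,k}:=Y_{j,k}\,\one\Big(|Y_{j,k}|>\frac{8\lambda_{j,l(j,k)}}{\sqrt n}\Big),\qquad
  \widehat f:=\sum_k\widehat c_k\phi_k+\sum_{j\geq j_*}\sum_{k\in I_j}\widehat d_{j,k}\psi_{j,k}.
  \label{eq.est}
\end{align}
We will see that for every $f\in L^2[0,1],$ almost surely only finitely many $\widehat d_{j,k}$ are nonzero.

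\begin{thm}
\label{thm.main}
In model \eqref{eq.model}, there is a constant $C,$ depending only on the wavelet basis, such that for all $f\in L^2[0,1],$ $p\in[1,\infty]$ and $n\geq1,$
\begin{align}
  \E_f\big[\|\widehat f-f\|_p\big]\leq C\big(\omega_{n,p}(f)+n^{-1/2}\big).
  \label{eq.oracle}
\end{align}
Moreover, for every symmetric class $\Theta,$ all $p\in[1,\infty]$ and all $n\geq1,$
\begin{align}
  \sup_{f\in\Theta}\E_f\big[\|\widehat f-f\|_p\big]\leq C\big(R_{n,p}(\Theta)+n^{-1/2}\big).
  \label{eq.main}
\end{align}
\end{thm}

If $\Theta$ contains $\pm n^{-1/2}\psi_{j_*,0},$ the two-point bound gives $R_{n,p}(\Theta)\gtrsim n^{-1/2},$ and the last term in \eqref{eq.main} can be dropped. For $B^\beta_{r,q}(Q)$ this happens as soon as $Q\sqrt n\geq2^{j_*(\beta+1/2)}.$ The ratio between the maximal risk of $\widehat f$ and the minimax risk is then bounded independently of $\beta,r,q,Q,p$ and $n.$

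The oracle inequality \eqref{eq.oracle} rests on the two properties announced above.

\begin{prop}
\label{prop.two}
Let $\mA_j$ be the event that $\epsilon^*_{j,l}\leq3\lambda_{j,l}$ for all $l.$ Then $\P(\mA_j^c)\leq2^{-5j/2}$ and, for all $l,$
\begin{itemize}
\item[(i)] $(Y_j-\widehat d_j)^*_l\leq8\lambda_{j,l}/\sqrt n,$
\item[(ii)] on $\mA_j,$ $\ \widehat d^{\,*}_{j,l}\leq2d^*_{j,\lceil l/2\rceil}.$
\end{itemize}
\end{prop}

It is essential for (ii) that the rule \eqref{eq.est} is not monotone. Suppose that all coefficients on a high level $j$ are equal to a large constant times $n^{-1/2}.$ Most of them must be kept to obtain the optimal $L^2$-risk. The largest empirical coefficient, however, is of order $\sqrt{j/n}$ and consists mainly of noise. Hard thresholding with one threshold per level keeps it whenever it keeps anything, and this creates the spikes studied in \cite[Theorem 4]{sh}. The rule \eqref{eq.est} deletes it and keeps the bulk.

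Theorem \ref{thm.main} establishes optimality without computing any rate. We now make the rates explicit for the classical scales. We include the Triebel--Lizorkin balls
\begin{align*}
  F^\beta_{r,q}(Q):=\Big\{f\in L^2[0,1]:\ \Big\|\,\big\|\big(2^{j(\beta+1/2)}d_{j,k}\one_{\Delta_{j,k}}\big)_{j,k}\big\|_{\ell^q}\Big\|_r\leq Q\Big\},\quad r<\infty,
\end{align*}
which need not be symmetric. For $q=2,$ $r>1$ and sufficiently regular wavelets, they correspond to $L^r$-Sobolev balls.

\begin{thm}
\label{thm.rates}
Let $\beta,Q\in(0,\infty).$ For all sufficiently large $n,$ both $R_{n,p}(\Theta)$ and $\sup_{f\in\Theta}\E_f[\|\widehat f-f\|_p]$ are of the following order.
\begin{itemize}
\item[(i)] For $\Theta=B^\beta_{\infty,\infty}(Q),$ uniformly in $p\in[1,\infty],$
\begin{align*}
  \Big(\frac{p\wedge\log n}{n}\Big)^{\beta/(2\beta+1)}.
\end{align*}
\item[(ii)] For $\Theta=B^\beta_{r,q}(Q)$ with $0<r,q\leq\infty$ and fixed $p\in[1,\infty]$ such that $\beta>1/r-1/p,$
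\begin{align*}
\begin{cases}
  n^{-\beta/(2\beta+1)} & \text{if } p<r(2\beta+1),\\[1mm]
  (\log n/n)^{\beta/(2\beta+1)}\,(\log n)^{(1-r/q)_+/p} & \text{if } p=r(2\beta+1)<\infty,\\[1mm]
  (\log n/n)^{(\beta-1/r+1/p)/(2\beta+1-2/r)} & \text{otherwise.}
\end{cases}
\end{align*}
\item[(iii)] For $\Theta=F^\beta_{r,q}(Q),$ under the conditions of (ii), the same order as for $B^\beta_{r,r}(Q).$
\end{itemize}
The constants may depend on $\beta$ and $Q,$ and in (ii) and (iii) also on $r,q,p.$
\end{thm}

Part (i) shows that the correct dependence on $p$ is $p^{\beta/(2\beta+1)}$ rather than $\sqrt p.$ The $L^\infty$-rate is reached only when $p$ is of order $\log n.$ For $p=(\log n)^{2\beta/(2\beta+1)},$ the gain over \eqref{eq.sh} is the factor $(\log n)^{\beta/(2\beta+1)^2}.$ The rates in (ii) and (iii) are classical away from the critical line $p=r(2\beta+1),$ and logarithmic factors on that line are studied in \cite{dj, djkp96, djkp97, kp, lms}. What is new in these two parts is that a single estimator attains all of the rates exactly.

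Neither the additive term nor the invariance under permutations can be removed from Theorem \ref{thm.main}. The class $\{0\}$ is symmetric and has minimax risk zero, but an estimator with zero risk at $f=0$ vanishes almost surely under every $f.$ Next, fix $j$ and let $\Theta_k:=\{t\psi_{j,k}:|t|\leq\sqrt{j/n}\}.$ Each $\Theta_k$ is stable under shrinkage and sign changes, and $R_{n,\infty}(\Theta_k)\lesssim2^{j/2}n^{-1/2}.$ The union over $k$ is symmetric. For large $j,$ its minimax risk is of order $\sqrt j\,2^{j/2}n^{-1/2}$ by Theorem \ref{thm.known}. Every estimator therefore loses a factor $\sqrt j$ on one of the $\Theta_k.$

In practice, the sum in \eqref{eq.est} is stopped at some level $J.$ The proof shows that this adds at most $\|\sum_{j>J}\sum_kd_{j,k}\psi_{j,k}\|_p$ to the bound \eqref{eq.oracle}, and the computation then consists of sorting each level once. The constant $8$ was chosen for a short proof and is not optimized. We do not address exact asymptotic constants or multivariate classes. We also do not know whether Theorem \ref{thm.known} remains true for all rearrangement invariant norms in place of the $L^p$-norms.

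\section{Appendix}
\label{sec.proofs}

Multiplying the data by $\sqrt n$ maps symmetric classes to symmetric classes and multiplies the risks and the modulus by $\sqrt n.$ Except in the proof of Theorem \ref{thm.rates}, we therefore take $n=1.$ We first prove \eqref{eq.oracle}, then Theorem \ref{thm.known}. Together they give \eqref{eq.main}.

\begin{proof}[Proof of Proposition \ref{prop.two}]
Put $N=2^j$ and omit the index $j.$ We have $\binom Nl\leq e^{l\lambda_l^2}$ and $l\lambda_l^2\geq\log N$ for $1\leq l\leq N.$ A standard normal variable exceeds $t$ in absolute value with probability at most $e^{-t^2/2}.$ Hence
\begin{align*}
  \P(\epsilon_l^*>3\lambda_l)\leq\binom Nl e^{-9l\lambda_l^2/2}\leq N^{-7/2},
\end{align*}
and a union bound gives the first claim.

{\it (i):} The $l$-th largest deleted entry of $Y$ has some rank $m\geq l.$ Its absolute value is thus at most $8\lambda_m\leq8\lambda_l.$

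{\it (ii):} The $l$-th largest retained entry has some rank $m\geq l,$ and $Y_m^*>8\lambda_m.$ Let $a=\lceil m/2\rceil$ and $b=m+1-a\geq m/2.$ Then $\lambda_b^2\leq(1+\log2)\lambda_m^2.$ On $\mA_j,$ it follows that $\epsilon_b^*\leq3\lambda_b<4\lambda_m<Y_m^*/2.$ Since $Y^*_{a+b-1}\leq d_a^*+\epsilon_b^*,$ we obtain $Y_m^*\leq2d_a^*\leq2d^*_{\lceil l/2\rceil}.$
\end{proof}

\begin{proof}[Proof of \eqref{eq.oracle}]
By the Borel--Cantelli lemma, $\mA_j$ fails for only finitely many $j.$ If $\mA_j$ holds and $\widehat d_j\neq0,$ then $d^*_{j,1}>4$ by Proposition \ref{prop.two} (ii). As $f\in L^2,$ this is possible for only finitely many $j.$ Thus $\widehat f$ is almost surely a finite sum.

Fix a level on which $\mA_j$ holds, omit the index $j$ and put $m_l:=d_l^*\wedge\lambda_l.$ If $Y_k$ is retained, then $|\widehat d_k-d_k|=|\epsilon_k|\leq|d_k|+|\widehat d_k|.$ If it is deleted, then $|\widehat d_k-d_k|=|d_k|\leq|\epsilon_k|+|Y_k-\widehat d_k|.$ In both cases,
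\begin{align*}
  |\widehat d_k-d_k|\leq\big(|d_k|\wedge|\epsilon_k|\big)+\big(|d_k|\wedge|Y_k-\widehat d_k|\big)+\big(|\widehat d_k|\wedge|\epsilon_k|\big).
\end{align*}
By Proposition \ref{prop.two}, the $l$-th largest entries of the three vectors on the right are at most $3m_l,$ $8m_l$ and $3m_{\lceil l/2\rceil}.$ Split the third vector into its entries of odd and of even rank. It follows that $\widehat d-d$ is a sum of four vectors whose $l$-th largest absolute entries are at most $3m_l,$ $8m_l,$ $3m_l$ and $3m_l.$ By \eqref{eq.omega}, for every $J,$
\begin{align*}
  \Big\|\sum_{j\leq J}\one_{\mA_j}\sum_{k\in I_j}(\widehat d_{j,k}-d_{j,k})\psi_{j,k}\Big\|_p\leq17\,\omega_{1,p}(f).
\end{align*}
These sums converge in $L^2$ as $J\to\infty.$ Passing to a subsequence that converges almost everywhere shows that the bound also holds for the limit.

On every level, $|\widehat d_j-d_j|_\infty\leq8\lambda_{j,1}+\epsilon^*_{j,1},$ and the right hand side has second moment $\lesssim j.$ By \eqref{eq.level} and the Cauchy--Schwarz inequality, the levels on which $\mA_j$ fails contribute $\lesssim\sum_j2^{j/2}\sqrt j\,2^{-5j/4}\lesssim1$ to the risk. The scaling coefficients also contribute $\lesssim1.$
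\end{proof}

We turn to the lower bound. Fix a symmetric class $\Theta$ and $p\in[1,\infty],$ and write $R:=R_{1,p}(\Theta).$ Let $\mG$ be the set of wavelet sums $g\in\Theta$ with $g^*_{j,l}\leq\lambda_{j,l}$ for all $j,l.$ This set is stable under shrinking coefficients, changing signs and permuting within levels. Since $\sup_{f\in\Theta}\omega_{1,p}(f)=\sup_{g\in\mG}\|g\|_p,$ we have to show that $\|g\|_p\lesssim R+1$ for all $g\in\mG.$ We abbreviate $v=(j,k)$ and call a wavelet sum interior if it involves interior wavelets only.

\begin{lem}
\label{lem.interior}
For every $g\in\mG$ there is an interior $G\in\mG$ with $\|g\|_p\lesssim1+\|G\|_p.$
\end{lem}

\begin{proof}
The interior terms of $g$ form an element of $\mG.$ With $b_j:=g^*_{j,1},$ the sum of the remaining terms is bounded in absolute value by a multiple of $e(x)+e(1-x),$ where $e:=\sum_jb_j2^{j/2}\one_{[0,\Lambda2^{-j}]}.$ Choose an interval $U$ and $c>0$ such that $\psi\geq c$ on $U,$ and an integer $m$ with $2^{-m}(\Lambda+1)\leq|U|/2.$ The levels with $2^j<\Lambda$ contribute $\lesssim1$ to $e.$ Split the other levels into residue classes modulo $m.$ Let $j_1<j_2<\dots$ be one class, and put $B_t:=\sum_{s\leq t}b_{j_s}2^{j_s/2}.$ The corresponding part of $e$ has $L^p$-norm $\lesssim\|(2^{-j_t/p}B_t)_t\|_{\ell^p}.$

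Take an interior wavelet $\psi_{j_1,k_1}.$ Given $k_t,$ put $U_t:=2^{-j_t}(U+k_t)$ and choose $k_{t+1}$ with $\wD_{j_{t+1},k_{t+1}}\subset U_t.$ Then $G:=\sum_tb_{j_t}\psi_{j_t,k_t}$ is interior and belongs to $\mG.$ The sets $U_t\setminus\wD_{j_{t+1},k_{t+1}}$ are disjoint and have measure at least $|U_t|/2.$ On the $t$-th of them, $G\geq cB_t.$ Hence $\|G\|_p\gtrsim\|(2^{-j_t/p}B_t)_t\|_{\ell^p}.$ We have found $m+1$ interior elements of $\mG,$ and the one with the largest norm has the required property.
\end{proof}

For an interior wavelet sum $g,$ define the square function and its partial sums by
\begin{align*}
  Sg:=\Big(\sum_v\frac{g_v^2}{|\Delta_v|}\one_{\Delta_v}\Big)^{1/2},\qquad S_v:=\Big(\sum_{u:\,\Delta_u\supset\Delta_v}\frac{g_u^2}{|\Delta_u|}\Big)^{1/2}.
\end{align*}
We use two classical results on the real line. The first is $\|g\|_6\lesssim\|Sg\|_6$ (Meyer \cite[Chapter 6]{mey}). The second is the inequality of Fefferman and Stein \cite{fs} for the Hardy--Littlewood maximal operator $\mM,$
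\begin{align*}
  \Big\|\Big(\sum_v(\mM h_v)^4\Big)^{1/4}\Big\|_s\leq C_s\Big\|\Big(\sum_v|h_v|^4\Big)^{1/4}\Big\|_s,\quad1<s<\infty.
\end{align*}
By interpolation, $C_s$ is bounded for $2\leq s\leq8.$ The next lemma is standard, and we include the proof because the constants have to be uniform down to $p=1.$

\begin{lem}
\label{lem.square}
Let $g$ be interior and let $\xi_v$ be independent uniform signs. Uniformly in $1\leq p\leq4,$
\begin{align*}
  \|g\|_p\lesssim\|Sg\|_p\lesssim\E\Big\|\sum_v\xi_vg_v\psi_v\Big\|_p.
\end{align*}
\end{lem}

\begin{proof}
For $t>0,$ let $g^t$ be the sum of the terms with $S_v\leq t.$ Then $Sg^t\leq Sg\wedge t.$ If $S_v>t,$ then $\Delta_v\subset\{Sg>t\}.$ Considering the maximal such intervals, we see that $g=g^t$ outside a set of measure at most $\Lambda|\{Sg>t\}|.$ By Markov's inequality,
\begin{align*}
  |\{|g|>t\}|\lesssim|\{Sg>t\}|+t^{-6}\int(Sg\wedge t)^6.
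\end{align*}
Integrating against $pt^{p-1}dt$ gives the first inequality. Averaging over $\wD_v$ shows that $|\Delta_v|^{-1/4}\one_{\Delta_v}\lesssim\mM(|\psi_v|^{1/2}).$ The Fefferman--Stein inequality with $s=2p$ and $h_v=|g_v\psi_v|^{1/2}$ then yields $\|Sg\|_p\lesssim\|(\sum_vg_v^2\psi_v^2)^{1/2}\|_p.$ Finally, apply Khintchine's inequality pointwise and use $\|\E|X|\|_p\leq\E\|X\|_p.$
\end{proof}

An {\it atom} on a dyadic interval $\Delta$ is a nonzero interior wavelet sum $a$ that involves only indices $v$ with $\Delta_v\subset\Delta.$ It vanishes outside $\wD.$ A finite family of atoms $a_\nu$ on intervals $\Delta_\nu$ is {\it admissible} if the atoms involve pairwise disjoint sets of indices and $\sum_\nu a_\nu\in\mG.$ The intervals $\Delta_\nu$ may overlap. Admissibility is preserved if we discard atoms, shrink them or change the signs of their coefficients.

\begin{lem}
\label{lem.prior}
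\begin{itemize}
\item[(i)] Let $(a_\nu)$ be admissible, and let $m_\nu$ be positive integers such that $\Lambda\sum_\nu m_\nu|\Delta_\nu|\leq1$ and $\|a_\nu\|_2^2\leq\frac12\log(2m_\nu).$ Then $R\gtrsim\|(\|a_\nu\|_p)_\nu\|_{\ell^p}.$
\item[(ii)] If $p\leq4$ and $g\in\mG$ is interior with $|g_v|\leq1$ for all $v,$ then $R\gtrsim\|g\|_p.$
\end{itemize}
\end{lem}

\begin{proof}
In both parts we use a prior on $\Theta$ of the form $F=\sum_\nu F_\nu.$ The $F_\nu$ are independent and involve disjoint sets of wavelets. Each $F_\nu$ is uniform on $M_\nu\geq2$ functions with a common $L^2$-norm $A_\nu,$ where $A_\nu^2\leq\frac12\log M_\nu.$ Let $F'$ be drawn from the posterior, independently of $F$ given the data. Then $(F',Y)$ has the same law as $(F,Y),$ and the triangle inequality gives
\begin{align*}
  \E\|F-F'\|_p\leq2R.
\end{align*}
The posterior is a product, so the pairs $(F_\nu,F_\nu')$ are independent. Let $Z_1,\dots,Z_{M_\nu}$ be the likelihood ratios of the possible values of $F_\nu$ with respect to pure noise. They satisfy $\E_0Z_u^2=e^{A_\nu^2}.$ Since $F'_\nu$ is a randomized guess of $F_\nu,$
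\begin{align*}
  \P(F_\nu'=F_\nu)\leq\frac{\E_0\max_uZ_u}{M_\nu}\leq\Big(\frac{e^{A_\nu^2}}{M_\nu}\Big)^{1/2}\leq2^{-1/4}.
\end{align*}
Thus $\delta_\nu:=\one(F_\nu\neq F_\nu')$ has expectation at least $\kappa:=1-2^{-1/4}.$

{\it (i):} Order the atoms by decreasing $|\Delta_\nu|.$ Starting from $0,$ lay out consecutively $m_\nu$ intervals of length $\Lambda|\Delta_\nu|$ for each $\nu,$ and call them slots. They fit into $[0,1].$ Because of the ordering, each slot for $\nu$ is a translate of $\wD_\nu$ by an integer multiple of $|\Delta_\nu|.$ Translating $a_\nu$ into such a slot moves each of its coefficients to an interior wavelet on the same level. Let $F_\nu$ be $a_\nu$ translated into a uniformly chosen slot and multiplied by a uniform sign. Then $M_\nu=2m_\nu,$ and $F\in\Theta$ by symmetry. The functions $F_\nu-F_\nu'$ have essentially disjoint supports, and $\|F_\nu-F_\nu'\|_p\geq\delta_\nu\|a_\nu\|_p.$ By Jensen's inequality, $\E\|F-F'\|_p\geq\kappa\|(\|a_\nu\|_p)_\nu\|_{\ell^p}.$

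{\it (ii):} For $g_v\neq0,$ take $F_v=\xi_vg_v\psi_v/2.$ This is allowed because $\frac14\leq\frac12\log2.$ Then $F-F'=\sum_v\delta_v\xi_vg_v\psi_v.$ Changing the signs of $F_v,$ $F'_v$ and $Y_v$ together preserves their joint law, so $(\xi_v)$ is independent of $(\delta_v).$ By Jensen's inequality and Lemma \ref{lem.square},
\begin{align*}
  \E\|F-F'\|_p\geq\E\Big\|\sum_v\E[\delta_v]\,\xi_vg_v\psi_v\Big\|_p\gtrsim\kappa\|Sg\|_p\gtrsim\|g\|_p.
\end{align*}
\end{proof}

For the next three lemmas, fix an integer $i_0\geq j_*$ with $2^{i_0}\geq\Lambda^2$ and put
\begin{align}
  \rho:=2^{i_0/2}\sqrt{p\wedge i_0},\qquad\mu_i:=\sqrt{p(i-i_0)\wedge i}\quad\text{for } i>i_0.
  \label{eq.mu}
\end{align}
No constant will depend on $i_0.$ For fixed $p,$ the $\mu_i$ grow like the thresholds of Delyon and Juditsky \cite{dj}. We will use that
\begin{align}
  p\wedge i_0\leq\mu_i^2\leq\mu_{i+1}^2\leq2\mu_i^2,\qquad\mu_{i_0+1}^2\leq2(p\wedge i_0).
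  \label{eq.muprop}
\end{align}

\begin{lem}
\label{lem.select}
Let $b>0,$ and let $(a_\nu)$ be admissible atoms on intervals $\Delta_\nu$ of levels $i_\nu>i_0.$ Suppose that
\begin{align*}
  \|a_\nu\|_2\leq3\mu_{i_\nu},\qquad\|a_\nu\|_p\geq b\rho\,|\Delta_\nu|^{1/p}\,2^{(i_\nu-i_0)/4},\qquad\big\|(\|a_\nu\|_p)_\nu\big\|_{\ell^p}\geq b\rho.
\end{align*}
Then $R\gtrsim b\rho.$
\end{lem}

\begin{proof}
Put $x_\nu:=\|a_\nu\|_p/(b\rho)$ and $\eta:=1/(4\Lambda).$ If $x_\nu\geq\eta$ for some $\nu,$ keep only this atom and take $m_\nu=\lfloor2^{i_\nu}/\Lambda\rfloor.$ Then $2m_\nu\geq2^{i_\nu/2}.$

Otherwise $p<\infty,$ and we can keep a subfamily with $\eta^p\leq\sum_\nu x_\nu^p\leq2\eta^p.$ Take $m_\nu=\lceil2^{p(i_\nu-i_0)/4}\rceil.$ The second assumption gives
\begin{align*}
  \sum_\nu m_\nu|\Delta_\nu|\leq2\sum_\nu x_\nu^p\leq4\eta^p\leq1/\Lambda.
\end{align*}
In both cases, $\Lambda\sum_\nu m_\nu|\Delta_\nu|\leq1$ and $\log(2m_\nu)\geq\mu_{i_\nu}^2/6,$ and the retained $x_\nu$ have $\ell^p$-norm at least $\eta.$ Lemma \ref{lem.prior} (i) applies to the atoms $a_\nu/12.$
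\end{proof}

From $|\lambda_j|_p^p\leq\int_0^1\log^{p/2}(e/u)\,du$ and $\lambda_{j,1}^2\leq2j,$ we obtain for the vector $\lambda_j=(\lambda_{j,l})_l$ that
\begin{align}
  |\lambda_j|_p\lesssim\sqrt{p\wedge j},\quad\text{uniformly in } 1\leq p\leq\infty.
  \label{eq.lambda}
\end{align}

\begin{lem}
\label{lem.remove}
Let $g\in\mG,$ and let $g'$ be the sum of its terms with $j>i_0$ and $|g_{j,k}|\leq2\mu_j.$ Then $\|g-g'\|_p\leq C_1\rho,$ where $C_1$ depends only on the basis.
\end{lem}

\begin{proof}
By \eqref{eq.level} and \eqref{eq.lambda}, the levels $j\leq i_0$ contribute $\lesssim\rho.$ Let $j>i_0.$ If $\mu_j^2=j,$ then no coefficient on this level exceeds $2\mu_j.$ Otherwise $\mu_j^2=p(j-i_0)<j,$ which implies $p\leq i_0+1\leq2i_0.$ A coefficient exceeding $2\mu_j$ has a rank $l$ with $\lambda_{j,l}>2\mu_j.$ The proportion of such coefficients is therefore at most $t:=e^{1-4p(j-i_0)}.$ By the Cauchy--Schwarz inequality,
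\begin{align*}
  |(g-g')_j|_p\leq t^{1/(2p)}|\lambda_j|_{2p}\lesssim e^{-2(j-i_0)}\sqrt{p\wedge i_0}.
\end{align*}
Multiply by $2^{j/2}$ and sum over $j.$
\end{proof}

The following lemma is the central step. Its proof uses stopping time arguments of the kind familiar from atomic decompositions (cf.\ \cite[Chapter 5]{mey}). Here, the admissible $L^2$-norm of an atom is tied to its level.

\begin{lem}
\label{lem.core}
There is a constant $C_2,$ depending only on the basis, with the following property. Let $g\in\mG$ be interior, involve only levels $j>i_0$ and satisfy $|g_{j,k}|\leq2\mu_j.$ If $\|g\|_p\geq C_2\rho,$ then $R\gtrsim\rho.$
\end{lem}

\begin{proof}
{\it The case $4\leq p\leq\infty$:} For a dyadic interval $\Delta$ of level $i>i_0,$ put
\begin{align*}
  g_\Delta:=\sum_{v:\,\Delta_v\subset\Delta}g_v\psi_v,\qquad w(\Delta):=\mu_i|\Delta|^{1/p-1/2}.
\end{align*}
By \eqref{eq.muprop}, passing from an interval to one of its two children multiplies $w$ by a factor in $[2^{1/4},2].$ Call $\Delta$ heavy if $\|g_\Delta\|_p>w(\Delta).$ Let $\mT$ be the finite set of dyadic intervals of level $>i_0$ that contain a heavy interval, and let $\mL$ be the set of its minimal elements. The intervals in $\mL$ are heavy and disjoint. For a set $\mathcal{D}$ of intervals, write $w(\mathcal{D}):=\|(w(\Delta))_{\Delta\in\mathcal{D}}\|_{\ell^p}.$ We claim that
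\begin{align}
  \|g\|_p\lesssim\rho+w(\mL).
  \label{eq.tree}
\end{align}

Decompose $g=g_0+\sum_{\Delta\in\mT}u_\Delta.$ Here $g_0$ is the sum of the $g_\Delta$ over the intervals of level $i_0+1$ that are not in $\mT.$ For $\Delta=\Delta_v\in\mT,$ the function $u_\Delta$ is $g_v\psi_v$ plus the $g_{\Delta'}$ for those children $\Delta'$ of $\Delta$ that are not in $\mT.$ Almost every point lies in at most $\Lambda$ of the intervals $\wD$ of a given level. Since intervals outside $\mT$ are not heavy,
\begin{align*}
  \|g_0\|_p\leq\Lambda\mu_{i_0+1}2^{(i_0+1)/2}\lesssim\rho,\qquad\|u_\Delta\|_p\lesssim w(\Delta),
\end{align*}
and $u_\Delta$ vanishes outside $\wD.$

For a point $x,$ let $i(x)$ be the largest level of an interval $\Delta\in\mT$ with $x\in\wD.$ For $t\geq0,$ let $U_t(x)$ be the sum of the $u_\Delta(x)$ over all $\Delta\in\mT$ of level $i(x)-t.$ If no such interval exists, put $U_t(x)=0.$ Then $\sum_{\Delta\in\mT}u_\Delta=\sum_{t\geq0}U_t.$ Let $\mT_t$ be the set of $\Delta\in\mT$ such that $\wD$ meets $\wD'$ for some $\Delta'\in\mT$ lying exactly $t$ levels deeper. Almost everywhere, $U_t(x)$ has at most $\Lambda$ nonzero terms, and all of them come from $\mT_t.$ Hence
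\begin{align*}
  \|U_t\|_p\leq\Lambda\big\|(\|u_\Delta\|_p)_{\Delta\in\mT_t}\big\|_{\ell^p}\lesssim w(\mT_t)\lesssim2^{-t/4}w(\mT).
\end{align*}
In the last step we used that $w(\Delta)\leq2^{-t/4}w(\Delta')$ and that each $\Delta'$ arises from at most $2\Lambda+1$ intervals $\Delta.$ Every interval in $\mT$ lies some number $t\geq0$ of generations above an element of $\mL,$ so that $w(\mT)\leq\sum_{t\geq0}2^{-t/4}w(\mL).$ This proves \eqref{eq.tree}. For $C_2$ large enough, it follows that $w(\mL)\geq\rho.$

For $\Delta\in\mL$ of level $i,$ define $a_\Delta:=g_\Delta\min\{1,\mu_i/\|g_\Delta\|_2\}.$ These atoms are admissible and $\|a_\Delta\|_2\leq\mu_i.$ If $a_\Delta=g_\Delta,$ then $\|a_\Delta\|_p>w(\Delta)$ because $\Delta$ is heavy. Otherwise $\|a_\Delta\|_2=\mu_i,$ and H\"older's inequality on $\wD$ gives $\|a_\Delta\|_p\geq\Lambda^{-1/2}w(\Delta).$ By \eqref{eq.muprop}, $w(\Delta)\geq\rho|\Delta|^{1/p}2^{(i-i_0)/2}.$ Lemma \ref{lem.select} applies with $b=\Lambda^{-1/2}.$

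{\it The case $1\leq p\leq4$:} If the terms with $|g_v|\leq1$ sum to a function of norm at least $\rho,$ the claim follows from Lemma \ref{lem.prior} (ii). Otherwise we remove these terms. We may thus assume that $|g_v|>1$ for all terms of $g,$ and that $\|g\|_p\geq(C_2-1)\rho.$

Put $H_i^2:=8\mu_i^22^i$ for $i>i_0.$ Then $H_{i+1}^2\geq2H_i^2$ and $H_{i_0+2}\lesssim\rho.$ The bound on the coefficients gives $S_v\leq H_j$ for every $v$ of level $j.$ For $i\geq i_0+2,$ say that a term has class $i$ if $H_{i-1}<S_v\leq H_i.$ Such a term has level at least $i.$ For a dyadic interval $\Delta$ of level $i\geq i_0+2,$ let $a_\Delta$ be the sum of the terms of class $i$ with $\Delta_v\subset\Delta.$ The nonzero $a_\Delta$ form an admissible family. Since $Sa_\Delta\leq H_i\one_\Delta,$
\begin{align}
  \|a_\Delta\|_2^2=\|Sa_\Delta\|_2^2\leq8\mu_i^2.
  \label{eq.energy}
\end{align}

Suppose that $H_{i-1}<Sg(x)\leq H_i$ with $i\geq i_0+3.$ The terms with $S_v\leq H_{i-2}$ contribute at most $H_{i-2}^2\leq Sg(x)^2/2$ to $Sg(x)^2.$ All other terms with $x\in\Delta_v$ have class $i-1$ or $i,$ and so belong to one of two atoms. It follows that $Sg\leq H_{i_0+2}+2\max_\Delta Sa_\Delta$ everywhere. By Lemma \ref{lem.square},
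\begin{align*}
  \|g\|_p\lesssim\rho+\big\|(\|Sa_\Delta\|_p)_\Delta\big\|_{\ell^p}.
\end{align*}
For $C_2$ large enough, the last norm is therefore at least $\rho.$

Let $a_\Delta\neq0$ with $\Delta$ of level $i,$ and let $v$ be one of its indices. Since $|g_v|>1,$ we have $|\Delta_v|^{-1}\leq S_v^2\leq8\mu_i^2/|\Delta|,$ and $Sa_\Delta\geq2^{i/2}$ on $\Delta_v.$ For $p\leq4,$ also $\mu_i^2\leq4(i-i_0)$ and $\rho\leq2\cdot2^{i_0/2}.$ Consequently,
\begin{align*}
  \|Sa_\Delta\|_p\geq\frac{2^{i/2}|\Delta|^{1/p}}{32(i-i_0)}\gtrsim\rho\,|\Delta|^{1/p}\,2^{(i-i_0)/4}.
\end{align*}
By Lemma \ref{lem.square}, we can change the signs of the coefficients in each atom so that $\|a_\Delta\|_p\gtrsim\|Sa_\Delta\|_p.$ This does not affect \eqref{eq.energy}. Lemma \ref{lem.select} now applies with a constant $b$ depending only on the basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.known} and of \eqref{eq.main}]
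The upper bound on the minimax risk follows from \eqref{eq.oracle}. For the lower bound, Lemma \ref{lem.interior} shows that it suffices to prove $\|g\|_p\lesssim R+1$ for interior $g\in\mG.$ Write $\rho(i_0)$ for the quantity in \eqref{eq.mu}. It increases to infinity, satisfies $\rho(i_0+1)\leq2\rho(i_0),$ and is $\lesssim1$ at the smallest permitted value of $i_0.$ Hence either $\|g\|_p\lesssim1,$ or we can choose $i_0$ such that
\begin{align*}
  (C_1+C_2)\rho\leq\|g\|_p\leq2(C_1+C_2)\rho.
\end{align*}
In the second case, Lemma \ref{lem.remove} gives $\|g'\|_p\geq C_2\rho.$ Applying Lemma \ref{lem.core} to $g'$ yields $R\gtrsim\rho\gtrsim\|g\|_p.$ This proves Theorem \ref{thm.known}. Inserting it into \eqref{eq.oracle} gives \eqref{eq.main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rates}]
Constants may now depend on the parameters, as in the statement. All the rates are of larger order than $n^{-1/2}.$ By Theorems \ref{thm.known} and \ref{thm.main}, it suffices to bound $\sup_{f\in\Theta}\omega_{n,p}(f)$ from above and, for Besov balls, from below. The lower bound in (iii) then follows from $B^\beta_{r,r\wedge q}(Q)\subset F^\beta_{r,q}(Q).$ Throughout, $g$ is a wavelet sum as in \eqref{eq.omega} and $c>0$ is a small constant.

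{\it (i):} Put $p_n:=p\wedge\log n$ and choose $J$ with $2^J\asymp(n/p_n)^{1/(2\beta+1)}.$ By \eqref{eq.level} and \eqref{eq.lambda},
\begin{align*}
  \|g\|_p\lesssim\sum_{j\leq J}2^{j/2}\sqrt{p_n/n}+\sum_{j>J}2^{-j\beta}\lesssim(p_n/n)^{\beta/(2\beta+1)}.
\end{align*}
Conversely, let $K:=\lceil2^Je^{-p_n}\rceil.$ Then $\lambda_{J,K}^2\gtrsim p_n$ and $(K2^{-J})^{1/p}\geq1/e.$ Taking $K$ coefficients equal to $c\sqrt{p_n/n}$ on level $J$ gives the matching lower bound.

{\it (ii) and (iii):} Since $F^\beta_{r,q}(Q)\subset B^\beta_{r,\infty}(Q),$ we have $|g_j|_r\lesssim2^{-j(\beta+1/2)}$ for both types of ball.

Let first $p<r(2\beta+1).$ If $r\geq p,$ put $\theta=1.$ Otherwise choose $\theta$ with $1/(2\beta+1)<\theta<r/p,$ and define $s\in(p,\infty)$ by $1/p=\theta/r+(1-\theta)/s.$ H\"older's inequality and \eqref{eq.lambda} give
\begin{align*}
  |g_j|_p\lesssim n^{-1/2}\min\big\{1,\ (\sqrt n\,2^{-j(\beta+1/2)})^\theta\big\}.
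\end{align*}
Multiplying by $2^{j/2}$ and summing yields $\|g\|_p\lesssim n^{-\beta/(2\beta+1)}.$ For the lower bound, set all coefficients equal to $cn^{-1/2}$ on a level with $2^j\asymp n^{1/(2\beta+1)}.$

In the remaining two cases, $p\geq r$ and $p>2,$ so that $\beta+1/2-1/r>0.$ Put $\tau:=\sqrt{\log n/n}$ and choose $J$ with $2^{J(\beta+1/2-1/r)}\asymp1/\tau.$ Since $|g_j|_p\leq2^{j(1/r-1/p)}|g_j|_r,$ the levels $j>J$ contribute at most a multiple of
\begin{align}
  2^{-J(\beta-1/r+1/p)}\asymp(\log n/n)^{(\beta-1/r+1/p)/(2\beta+1-2/r)}.
  \label{eq.sparse}
\end{align}
One coefficient of size $c\tau$ on level $J$ gives a lower bound of the same order. On the levels $j\leq J,$ we have $|g_j|_\infty\lesssim\tau$ and hence $|g_j|_p\lesssim\tau^{1-r/p}2^{-j(\beta+1/2)r/p},$ with $r/p:=0$ for $p=\infty.$ Off the critical line, these bounds multiplied by $2^{j/2}$ increase geometrically, and their sum is of the order \eqref{eq.sparse}.

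Finally, let $p=r(2\beta+1)<\infty.$ Then \eqref{eq.sparse} is of order $\tau^{1-r/p}=(\log n/n)^{\beta/(2\beta+1)}.$ For the levels $j\leq J,$ we group the coefficients by size, in the spirit of \cite{kp}. For $u$ a power of two, let $g^u$ be the sum of the terms with $j\leq J$ and $u<|g_{j,k}|\leq2u.$ Let $N_j(u)$ be the number of $k$ with $|d_{j,k}|>u.$ At each point, $|g^u|$ is at most a multiple of $u2^{j/2},$ where $j$ is the deepest level contributing at that point. Therefore
\begin{align*}
  \|g^u\|_p^p\lesssim u^{p-r}V(u),\qquad V(u):=\sum_{j\leq J}2^{-j}N_j(u)\big(u2^{j(\beta+1/2)}\big)^r.
\end{align*}
On $B^\beta_{r,q}(Q),$ the inequalities of Markov and H\"older give
\begin{align*}
  V(u)\leq\sum_{j\leq J}\big(2^{j(\beta+1/2)}|d_j|_r\big)^r\lesssim(\log n)^{(1-r/q)_+}.
\end{align*}
On $F^\beta_{r,q}(Q),$ summing a geometric series at each point gives
\begin{align*}
  V(u)\lesssim\int\sup_{j,k}\big(2^{j(\beta+1/2)}|d_{j,k}|\one_{\Delta_{j,k}}\big)^r\lesssim1.
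\end{align*}
Summing $\|g^u\|_p$ over the powers of two $u\lesssim\tau$ proves both upper bounds.

It remains to prove the lower bound on the critical line for $q>r.$ Fix $\gamma_1,\gamma_2$ with $1/(2\beta+1)<\gamma_1<\gamma_2<1/(2\beta+1-2/r),$ and put $A:=(\log n)^{-1/q}.$ On each level with $n^{\gamma_1}\leq2^j\leq n^{\gamma_2},$ take
\begin{align*}
  K_j:=\big\lfloor2^j\big(A2^{-j(\beta+1/2)}/\tau\big)^r\big\rfloor
\end{align*}
coefficients equal to $c\tau.$ For some $\delta>0$ and large $n,$ we have $1\leq K_j\leq2^jn^{-\delta}.$ Hence $\lambda_{j,K_j}^2\gtrsim\log n,$ and all these coefficients can be assigned to interior wavelets with disjoint supports. The resulting function $g$ lies in $B^\beta_{r,q}(Q),$ satisfies the constraint in \eqref{eq.omega} for $f=g,$ and has
\begin{align*}
  \|g\|_p^p\asymp\sum_jK_j2^{-j}\big(\tau2^{j/2}\big)^p\asymp\tau^{p-r}(\log n)^{1-r/q}.
\end{align*}
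\end{proof}

\begin{thebibliography}{99}

\bibitem{abdj} Abramovich, F., Benjamini, Y., Donoho, D.~L., and Johnstone, I.~M. Adapting to unknown sparsity by controlling the false discovery rate. {\it Ann. Statist. 34} (2006), 584--653.

\bibitem{bog} Bogdan, M., van den Berg, E., Su, W., and Cand\`es, E.~J. Statistical estimation and testing via the sorted $\ell_1$ norm. arXiv:1310.1969 (2013).

\bibitem{clz} Cai, T.~T., Low, M.~G., and Zhao, L.~H. Trade-offs between global and local risks in nonparametric function estimation. {\it Bernoulli 13} (2007), 1--19.

\bibitem{coh} Cohen, A., Daubechies, I., and Vial, P. Wavelets on the interval and fast wavelet transforms. {\it Appl. Comput. Harmon. Anal. 1} (1993), 54--81.

\bibitem{dj} Delyon, B., and Juditsky, A. On minimax wavelet estimators. {\it Appl. Comput. Harmon. Anal. 3} (1996), 215--228.

\bibitem{dev} DeVore, R., Nowak, R.~D., Parhi, R., Petrova, G., and Siegel, J.~W. Optimal recovery meets minimax estimation. arXiv:2502.17671 (2025).

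\bibitem{don} Donoho, D.~L. De-noising by soft-thresholding. {\it IEEE Trans. Inform. Theory 41} (1995), 613--627.

\bibitem{djkp95} Donoho, D.~L., Johnstone, I.~M., Kerkyacharian, G., and Picard, D. Wavelet shrinkage: asymptopia? {\it J. Roy. Statist. Soc. Ser. B 57} (1995), 301--369.

\bibitem{djkp96} Donoho, D.~L., Johnstone, I.~M., Kerkyacharian, G., and Picard, D. Density estimation by wavelet thresholding. {\it Ann. Statist. 24} (1996), 508--539.

\bibitem{djkp97} Donoho, D.~L., Johnstone, I.~M., Kerkyacharian, G., and Picard, D. Universal near minimaxity of wavelet shrinkage. In {\it Festschrift for Lucien Le Cam}. Springer, 1997, 183--218.

\bibitem{fs} Fefferman, C., and Stein, E.~M. Some maximal inequalities. {\it Amer. J. Math. 93} (1971), 107--115.

\bibitem{js} Johnstone, I.~M., and Silverman, B.~W. Empirical Bayes selection of wavelet thresholds. {\it Ann. Statist. 33} (2005), 1700--1752.

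\bibitem{jud} Juditsky, A. Wavelet estimators: adapting to unknown smoothness. {\it Math. Methods Statist. 6} (1997), 1--25.

\bibitem{kp} Kerkyacharian, G., and Picard, D. Thresholding algorithms, maxisets and well-concentrated bases. {\it Test 9} (2000), 283--344.

\bibitem{lep91} Lepski, O.~V. Asymptotically minimax adaptive estimation I. Upper bounds. Optimally adaptive estimates. {\it Theory Probab. Appl. 36} (1991), 682--697.

\bibitem{lep15} Lepski, O. Adaptive estimation over anisotropic functional classes via oracle approach. {\it Ann. Statist. 43} (2015), 1178--1242.

\bibitem{lms} Lepski, O.~V., Mammen, E., and Spokoiny, V.~G. Optimal spatial adaptation to inhomogeneous smoothness: an approach based on kernel estimates with variable bandwidth selectors. {\it Ann. Statist. 25} (1997), 929--947.

\bibitem{lia} Liautaud, P., Gaillard, P., and Wintenberger, O. High-probability minimax adaptive estimation in Besov spaces via online-to-batch. arXiv:2602.11747 (2026).

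\bibitem{mey} Meyer, Y. {\it Wavelets and Operators}. Cambridge University Press, 1992.

\bibitem{sh} Schmidt-Hieber, J. On an estimator achieving the adaptive rate in nonparametric regression under $L^p$-loss for all $1\leq p\leq\infty$. arXiv:1303.3118 (2013).

\bibitem{su} Su, W., and Cand\`es, E. SLOPE is adaptive to unknown sparsity and asymptotically minimax. {\it Ann. Statist. 44} (2016), 1038--1068.

\end{thebibliography}

\end{document}
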